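\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\MA}{MA}
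\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{Radial profiles and Hadwiger-type theorems for\\ valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous and dually epi-translation invariant valuations on finite convex functions are classified for every compact group that acts transitively on the unit sphere, with values in an arbitrary finite dimensional representation. Each such valuation is encoded by finitely many continuous functions of one variable and is given by absolutely convergent integrals. This is deduced from a structure theorem that assumes no symmetry. It is shown that the description fails for all other compact groups, and a question of Knoerr on principal values in the unitary case is answered. The classification is also extended to valuations on convex bodies in $\R^n\times\R$.
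\end{abstract}

\section{Introduction}

A map $\nu$ on the space $\K(\R^n)$ of convex bodies is a valuation if
\[
\nu(K)+\nu(L)=\nu(K\cup L)+\nu(K\cap L)
\]
whenever $K\cup L$ is convex. Let $\Val(\R^n)$ be the space of continuous, translation invariant, real-valued valuations and $\Val_k(\R^n)$ its $k$-homogeneous part. By Hadwiger's theorem, the rotation invariant elements are spanned by the intrinsic volumes. Alesker determined how much symmetry such a finiteness result needs.

\begin{theorem}[Alesker \cite{Al00}]
For a compact subgroup $G\subset\Or(n)$, the space $\Val(\R^n)^G$ is finite dimensional if and only if $G$ acts transitively on the unit sphere.
\end{theorem}

The connected groups with this property are
\[
\SO(n),\ \U(m),\ \SU(m),\ \Sp(m),\ \Sp(m)\U(1),\ \Sp(m)\Sp(1),\ \mathrm{G}_2,\ \Spin(7),\ \Spin(9),
\]
and their invariant valuations have been studied in detail \cite{Be09,Be11,Be12,BF,BV,KW}.

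Much less is known for functions. Let $\Conv(\R^n,\R)$ be the space of finite convex functions with the topology of pointwise convergence. A map $\mu$ on this space is a valuation if $\mu(f)+\mu(g)=\mu(f\vee g)+\mu(f\wedge g)$ whenever the pointwise minimum $f\wedge g$ is convex. It is \emph{dually epi-translation invariant} if adding an affine function to $f$ does not change $\mu(f)$. The continuous real-valued valuations with this invariance form a space $\VConv(\R^n)$. It is the direct sum of its $k$-homogeneous parts $\VConv_k(\R^n)$, $0\le k\le n$, and the part of degree $0$ consists of the constants \cite{CLM0}. The analogue of Hadwiger's theorem can be stated with mixed Monge--Amp\`ere measures, where $[k]$ indicates a $k$-fold repetition.

\begin{theorem}[Colesanti--Ludwig--Mussnig \cite{CLM1,CLM3}]\label{thm:CLM}
For $n\ge2$ and $1\le k\le n$, the elements of $\VConv_k(\R^n)^{\SO(n)}$ are exactly the maps
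\[
f\mapsto\int_{\R^n}\alpha(|x|)\,d\MA(f[k],|\cdot|[n-k]),\qquad \alpha\in C_c([0,\infty)).
\]
\end{theorem}

Knoerr treated the unitary group using two families $\Theta^m_{k,q}$ and $\Upsilon^m_{k,q}$ of Monge--Amp\`ere-type operators on $\C^m$. Let $\tilde D^a$ be the space of continuous functions $\zeta$ on $(0,\infty)$ with bounded support and $\lim_{t\to0}t^a\zeta(t)=0$. Let $D^a$ be the subspace on which $\int_t^\infty\zeta(r)r^{a-1}dr$ converges as $t\to0$.

\begin{theorem}[Knoerr \cite{KnU,KnDec}]\label{thm:Knoerr}
For $1\le k\le 2m-1$, the elements of $\VConv_k(\C^m)^{\U(m)}$ are exactly the maps
\[
f\mapsto\sum_{q=\max(0,k-m)}^{\lfloor k/2\rfloor}\mathrm{p.v.}\!\int\zeta_q(|z|)\,d\Theta^m_{k,q}(f)+\sum_{q=\max(1,k-m)}^{\lfloor (k-1)/2\rfloor}\mathrm{p.v.}\!\int\tilde\zeta_q(|z|)\,d\Upsilon^m_{k,q}(f)
\]
with $\zeta_q\in D^{2m-k}$ and $\tilde\zeta_q\in\tilde D^{2m-k+2}$, and these functions are unique.
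\end{theorem}

Mouamine and Mussnig \cite{MM} classified the rotation equivariant valuations with values in $\R^n$. To our knowledge, the other groups in the list above and tensors of higher rank have not been treated. The proofs of these three results depend on explicit calculations with the operators at hand.

\subsection{Main results}

Throughout, $n\ge2$ and $1\le k\le n$. We put $S=S^{n-1}$ and write $x\ne0$ as $x=rv$ with $r>0$, $v\in S$. For a Euclidean space $E$, let $M_j(E)$ be the span of the $j\times j$ minors, considered as polynomials on the space $\Sym(E)$ of self-adjoint operators, with $M_0(E)=\R$.

A \emph{density} is a section $\psi$ of the vector bundle over $S$ with fibers $M_{k-1}(v^\perp)$. Let $\HH\cong C^\infty(S)$ be the space of $1$-homogeneous functions on $\R^n$ that are smooth away from the origin. For $b\in\HH$ the Hessian $D^2b(v)$ annihilates $v$, so
\[
\psi\{b\}(v):=\psi(v)\big(D^2b(v)\big)
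\]
is a function on $S$. It is a distribution if $\psi$ is a distributional density.

We use densities in two ways. First, every $\nu\in\Val_k(\R^n)$ has a \emph{first variation} $\delta\nu$. This is the distributional density with
\[
\frac{d}{ds}\Big|_{0^+}\nu(K+sL)=\int_S h_L\,\delta\nu\{h_K\}\,dv
\]
whenever the support functions $h_K,h_L$ belong to $\HH$. The map $\delta$ is injective. Second, adding the row and the column belonging to $v$ to each minor defines a linear map $M_{k-1}(v^\perp)\to M_k(\R^n)$, $P\mapsto\widehat P$. For a continuous density $\psi$, the formula
\begin{equation}\label{eq:Psi}
d\Psi_\psi(f)=r^{k-n}\,\widehat{\psi(v)}\big(D^2f(x)\big)\,dx
\end{equation}
extends by continuity from smooth to arbitrary convex functions $f$ and yields a signed Radon measure on $\R^n\setminus\{0\}$. For a family $\phi=(\phi_t)_{t\ge0}$ of densities that is continuous in $(t,v)$, we define $\Psi_\phi$ by using $\phi_r(v)$ in place of $\psi(v)$. Finally, we set
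\[
\|\mu\|:=\sup\{|\mu(f)|: f\text{ convex and $1$-Lipschitz}\}.
\]

Now let $G\subset\Or(n)$ be compact and transitive on $S$, and let $W$ be a finite dimensional real representation of $G$. A $W$-valued valuation is \emph{equivariant} if $\mu(f\circ g^{-1})=g\mu(f)$ for $g\in G$. The equivariant $W$-valued densities form the finite dimensional space
\[
\A\cong\big(M_{k-1}(e^\perp)\otimes W\big)^{G_e},
\]
where $G_e$ is the stabilizer of a point $e\in S$. It contains $\A_0:=\delta\big((\Val_k(\R^n)\otimes W)^G\big)$. Choose a basis $\nu_1,\dots,\nu_d$ of $(\Val_k(\R^n)\otimes W)^G$, put $\psi_i=\delta\nu_i$, and extend these to a basis $\psi_1,\dots,\psi_N$ of $\A$.

\begin{maintheorem}\label{thm:A}
A map $\mu:\Conv(\R^n,\R)\to W$ is a continuous, dually epi-translation invariant, $k$-homogeneous and $G$-equivariant valuation if and only if there are $\alpha_1,\dots,\alpha_N\in C_c([0,\infty))$ with $\alpha_i(0)=0$ for $i>d$ such that
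\[
\mu(f)=\sum_{i=1}^d\alpha_i(0)\,\nu_i(\partial f(0))+\sum_{i=1}^N\int_{\R^n\setminus\{0\}}\alpha_i(|x|)\,d\Psi_{\psi_i}(f)
\]
for all $f\in\Conv(\R^n,\R)$. All integrals converge absolutely and the $\alpha_i$ are unique. Moreover, $\|\mu\|$ and $\max_i\|\alpha_i\|_\infty$ are equivalent norms, with constants independent of the supports.
\end{maintheorem}

For $G=\SO(n)$ and $W=\R$ this is Theorem \ref{thm:CLM}. For $G=\U(m)$ it describes the space in Theorem \ref{thm:Knoerr} by the same number of functions, but without singular densities or principal values. Section \ref{sec:count} gives a formula for $N$ and evaluates it for $\U(m)$, $\SU(m)$, $\mathrm G_2$ and $\Spin(7)$.

Theorem \ref{thm:A} comes from a result on arbitrary valuations. For $t\ge0$ and $a\in\HH$ put
\[
u_{t,a}(rv):=(r-t)_+\,a(v).
\]
This is a difference of convex functions, so it can be inserted into the polarization $\bar\mu$ of $\mu$.

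\begin{maintheorem}\label{thm:B}
For every $\mu\in\VConv_k(\R^n)$ there is a unique family $\phi=(\phi_t)_{t\ge0}$ of distributional densities, called the \emph{profile} of $\mu$, such that
\begin{equation}\label{eq:profile}
k\,\bar\mu(u_{t,a},b[k-1])=\int_Sa\,\phi_t\{b\}\,dv\qquad\text{for all }a,b\in\HH.
\end{equation}
The $\phi_t$ have order at most $2$, are weakly continuous in $t$ and vanish for large $t$. Moreover:
\begin{enumerate}
\item The profile determines $\mu$.
\item A family $\phi$ that is continuous in $(t,v)$ and vanishes for large $t$ is the profile of some $\mu\in\VConv_k(\R^n)$ if and only if $\phi_0=\delta\nu$ for some $\nu\in\Val_k(\R^n)$. In this case $\|\mu\|\le C_n\|\phi\|_\infty$ and
\begin{equation}\label{eq:rep}
\mu(f)=\nu(\partial f(0))+\int_{\R^n\setminus\{0\}}d\Psi_\phi(f),
\end{equation}
where the integral converges absolutely.
\item The valuation $\mu$ is a smooth vector for the action of $\SO(n)$ on $(\VConv_k(\R^n),\|\cdot\|)$ if and only if $t\mapsto\phi_t$ is a continuous curve of smooth densities in the $C^\infty$ topology.
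\end{enumerate}
\end{maintheorem}

We do not determine which discontinuous families are profiles. The next result shows that neither the class of groups nor the type of operators in Theorem \ref{thm:A} can be enlarged.

\begin{maintheorem}\label{thm:C}
Let $1\le k\le n-1$.
\begin{enumerate}
\item For a compact group $G\subset\Or(n)$, every element of $\VConv_k(\R^n)^G$ has a continuous profile if and only if $G$ is transitive on $S$.
\item Let $\Phi:S\to M_k(\R^n)$ be continuous. Then $\alpha(r)r^{k-n}$ is integrable over $\R^n\setminus\{0\}$ with respect to the measure $\Phi(v)(D^2f)$, for all convex $f$ and all $\alpha\in C_c([0,\infty))$ with $\alpha(0)=0$, if and only if $\Phi=\widehat\psi$ for a density $\psi$.
\end{enumerate}
\end{maintheorem}

It is left open in \cite{KnDec} whether the principal values in the second sum of Theorem \ref{thm:Knoerr} are needed. They are, except in one degree.

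\begin{maincorollary}\label{cor:D}
Let $\max(1,k-m)\le q\le\lfloor\frac{k-1}2\rfloor$. Then $\tilde\zeta(|z|)$ is integrable with respect to $\Upsilon^m_{k,q}(f)$ for all $\tilde\zeta\in\tilde D^{2m-k+2}$ and all convex $f$ if and only if $k=2m-1$.
\end{maincorollary}

A valuation $\mu$ on convex functions induces the valuation $K\mapsto\mu(h_K(\cdot,1))$ on $\K(\R^n\times\R)$, compare \cite{KnS,KU}. This valuation only sees normals in an open hemisphere. Our last result removes that restriction.

Let $G$ act on the first factor and put $e_\pm=(0,\pm1)$. Write the other points of $S^n$ as $u=(\sin\theta\,v,\cos\theta)$, so that $u^\perp=\R\tau\oplus v^\perp$ with $\tau=\partial_\theta u$. Adding the row and column belonging to $\tau$ defines a map $M_{k-1}(v^\perp)\to M_k(u^\perp)$, $P\mapsto\check P$. For $\phi\in C([0,\pi],\A)$, let $\Sigma_\phi(K)$ be the measure on $S^n\setminus\{e_\pm\}$ given by
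\[
d\Sigma_\phi(K)=\sin^{k-n}\theta\ \check\phi_\theta(v)\big(D^2h_K(u)\big)\,du
\]
for smooth $h_K$, and by continuity in general. Let $F(K,e_\pm)$ be the faces of $K$ with normals $e_\pm$, translated into $\R^n$.

\begin{maintheorem}\label{thm:E}
The elements of $(\Val_k(\R^n\times\R)\otimes W)^G$ are exactly the maps
\begin{equation}\label{eq:Z}
Z_\phi(K)=\nu_+(F(K,e_+))+\nu_-(F(K,e_-))+\int_{S^n\setminus\{e_\pm\}}d\Sigma_\phi(K),
\end{equation}
where $\phi\in C([0,\pi],\A)$ satisfies $\phi_0=\delta\nu_+\in\A_0$ and $\phi_\pi=\delta\nu_-\in\A_0$. The integral converges absolutely. Moreover, $Z_\phi=0$ if and only if $\phi_\theta=\cos\theta\,\psi+\sin\theta\,\psi'$, where $\psi\in\A_0$ and where $\psi'\in\A$ satisfies $\int_S\psi'\{b\}dv=0$ for all $b\in\HH$.
\end{maintheorem}

For $G=\SO(n)$ and $W=\R$ this is Knoerr's classification of zonal valuations \cite{KnZ}, in the form given by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}.

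\subsection{Plan of the article}

The proofs rest on one observation. If $k-1$ arguments of the polarization are $1$-homogeneous, then the operator $\Psi_\phi$ depends only on the second radial derivative of the remaining argument. For $u_{t,a}$ this derivative is concentrated on the sphere of radius $t$. The densities can therefore be read off directly, and no integral transform has to be inverted.

Several ingredients come from earlier work. The functions $(r-t)_+$ and the measures $\MA(f[k],|\cdot|[n-k])$ are central in \cite{CLM1,CLM3}; the operators \eqref{eq:Psi} are anisotropic versions of these measures. The combination of norm estimates with the density of smooth valuations follows \cite{KnSing,KnDec}. Densities are a way of writing the area measures studied in \cite{Wa,KnA}, and the first variation is used in a similar way in \cite{BF,Wa}. We do not use the results of \cite{KnDec}, and we do not reprove the decomposition by restrictions to special subspaces obtained there.

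Section \ref{sec:prelim} collects background. Section \ref{sec:profile} constructs the profile and Section \ref{sec:cont} completes the proof of Theorem \ref{thm:B}. Theorem \ref{thm:A} is proved in Section \ref{sec:class}, Theorem \ref{thm:C} and Corollary \ref{cor:D} in Section \ref{sec:opt}, and Theorem \ref{thm:E} in Section \ref{sec:bodies}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sch} for convex bodies. The closed ball of radius $R$ about the origin is $B_R$, the orthogonal projection onto $v^\perp$ is $\pi_v$, and $[B]_j$ is the $j$th elementary symmetric function of the eigenvalues of $B$. Mixed discriminants are written $\det(A_1,\dots,A_n)$. Constants $C$ may change from line to line.

\subsection{Valuations on convex functions}

On $\Conv(\R^n,\R)$, pointwise convergence is the same as locally uniform convergence, and smooth functions are dense. Every smooth function on $\R^n$ is a difference of smooth convex functions. We use the following known results.

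\begin{theorem}\label{thm:known}
Let $\mu\in\VConv_k(\R^n)$.
\begin{enumerate}
\item \cite{CLM0,KnS} The polarization
\[
\bar\mu(f_1,\dots,f_k)=\frac1{k!}\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{k-|I|}\mu\Big(\sum_{i\in I}f_i\Big)
\]
is additive and positively homogeneous in each argument, and $\bar\mu(f[k])=\mu(f)$.
\item \cite{KnS} There is $R>0$ such that $\mu(f)=\mu(g)$ whenever $f=g$ near $B_R$. We then say that $\mu$ is supported in $B_R$.
\item \cite{KnS} There is a compactly supported distribution on $(\R^n)^k$ whose value on $f_1\otimes\dots\otimes f_k$ is $\bar\mu(f_1,\dots,f_k)$ for all smooth convex $f_i$.
\item \cite{CLM0} If $k=n\ge1$, then $\mu(f)=\int\kappa\,d\MA(f)$ for some $\kappa\in C_c(\R^n)$.
\item \cite[Theorem 6.5]{KnSm} $\mu$ is the limit of a sequence in $\VConv_k(\R^n)$ whose members are given on smooth convex functions by $\int\Phi(x)(D^2f(x))\,dx$ with $\Phi\in C_c^\infty(\R^n,M_k(\R^n))$.
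\end{enumerate}
\end{theorem}

We extend $\bar\mu$ multilinearly to differences of convex functions. It vanishes if one argument is affine or vanishes near $B_R$.

The $1$-Lipschitz convex functions with $f(0)=0$ form a compact set, so $\|\mu\|<\infty$. If a convex function is $L$-Lipschitz on $B_{R+1}$, it agrees near $B_R$ with a globally $L$-Lipschitz convex function. Hence, for valuations supported in $B_R$, convergence in $\|\cdot\|$ implies uniform convergence on compact sets, and these valuations form a Banach space. The group $\Or(n)$ acts isometrically by $(g\mu)(f)=\mu(f\circ g)$.

\subsection{Monge--Amp\`ere operators}\label{sec:MA}

For $P\in M_k(\R^n)$, the map $f\mapsto P(D^2f(x))dx$ extends from smooth convex functions to a weak*-continuous, dually epi-translation invariant valuation $f\mapsto P(D^2f)$ with values in the signed Radon measures. This is \cite[Theorem 4.10]{KnMA}, since each minor of $D^2f$ is the pullback of a constant $n$-form by $x\mapsto(x,df(x))$. By mollification, the restriction of $P(D^2f)$ to an open set $U$ depends only on $f|_U$, and it has the classical density if $f|_U$ is smooth. Expanding in a basis of $M_k(\R^n)$, we obtain a measure $\Phi(D^2f)$ on $U$ for every continuous $\Phi:U\to M_k(\R^n)$. This defines \eqref{eq:Psi}.

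The mixed Monge--Amp\`ere measure $\MA(f_1,\dots,f_n)$ is the polarization of the measure $\MA(f)(U)=\vol(\partial f(U))$. It is non-negative, weak*-continuous and locally determined. Its density is $\det(D^2f_1,\dots,D^2f_n)$ where all $f_i$ are smooth. For support functions it is the point mass at the origin with weight the mixed volume. For $\chi\in C_c(\R^n)$ and convex $g_i$, the map $f\mapsto\int\chi\,d\MA(f[k],g_1,\dots,g_{n-k})$ belongs to $\VConv_k(\R^n)$. See \cite{Al19} and \cite[Section 4]{CLM3}.

\subsection{Densities}

The group $\Or(n)$ acts on densities by $(g\psi)(v)(B)=\psi(g^{-1}v)(g^{-1}Bg)$. On the fibers we use the invariant norm
\[
|P|:=\sup\{|P(B)|:B\ge0,\ [B]_{k-1}\le1\}.
\]
It is finite because a minor of $B\ge0$ is bounded by the geometric mean of two principal minors.

\begin{lemma}\label{lem:extract}
There are $b_1,\dots,b_l\in\HH$ and smooth densities $\sigma_1,\dots,\sigma_l$ with $\psi=\sum_i\psi\{b_i\}\sigma_i$ for every distributional density $\psi$. In particular, if $\int_Sa\,\psi_j\{b\}dv$ converges for all $a,b\in\HH$, then $\psi_j$ converges weakly to a distributional density.
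\end{lemma}
\begin{proof}
If $Bv=0$, then $b(x)=\langle Bx,x\rangle/(2|x|)$ satisfies $D^2b(v)=B$. So finitely many of the functionals $P\mapsto P(D^2b(v))$ separate the points of $M_{k-1}(v^\perp)$, and they still do so on nearby fibers. By compactness, there are $b_1,\dots,b_l$ such that the bundle map $P\mapsto(P(D^2b_i(v)))_i\in\R^l$ is injective. A smooth left inverse gives the $\sigma_i$. The last claim holds since a pointwise limit of a sequence of distributions is a distribution.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $G\subset\Or(n)$ be compact and transitive on $S$, and let $\rho\in C^\infty(G)$. Then $\rho*\psi:=\int_G\rho(g)g\psi\,dg$ is smooth for every distributional density $\psi$, and $\rho*\psi_j\to\rho*\psi$ uniformly if $\psi_j\to\psi$ weakly. Every equivariant $W$-valued distributional density is smooth and so belongs to $\A$.
\end{lemma}
\begin{proof}
The orbit map $G\to S$ is a fiber bundle, and integration over its fibers shows that $\psi\mapsto\rho*\psi$ has a smooth kernel. An equivariant density equals its average over $G$. Its components are therefore sums of terms $\rho*\psi$, where $\rho$ is a matrix coefficient of $W$.
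\end{proof}

\subsection{The first variation}

The polarization $\bar\nu$ of $\nu\in\Val_k(\R^n)$ extends multilinearly to differences of support functions, and in particular to $\HH$. The definition of $\delta\nu$ is equivalent to
\begin{equation}\label{eq:delta}
k\,\bar\nu(a,b[k-1])=\int_Sa\,\delta\nu\{b\}\,dv\qquad\text{for all }a,b\in\HH.
\end{equation}
For a mixed volume $\nu=V(\,\cdot\,[k],L_1,\dots,L_{n-k})$ with $h_{L_i}\in\HH$, this holds with
\begin{equation}\label{eq:deltaV}
\delta\nu(v)(B)=\tfrac kn\det\big(B[k-1],D^2h_{L_1}(v),\dots,D^2h_{L_{n-k}}(v)\big),
\end{equation}
where the mixed discriminant is taken on $v^\perp$. By Alesker's solution of McMullen's conjecture \cite{Al01}, such mixed volumes span a dense subspace of $\Val_k(\R^n)$. Lemma \ref{lem:extract} now shows that $\delta\nu$ exists and is unique for every $\nu$, and that $\delta\nu_j\to\delta\nu$ weakly if $\nu_j\to\nu$.

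Taking $a=b=h_K$ shows that $\delta$ is injective. Since $\int_S[D^2h_K]_{k-1}dv$ is a multiple of an intrinsic volume, it also shows for continuous $\delta\nu$ that
\begin{equation}\label{eq:nubound}
|\nu(K)|\le C_n\|\delta\nu\|_\infty\qquad\text{for }K\subset B_1.
\end{equation}

\section{The profile of a valuation}\label{sec:profile}

\subsection{A family of test functions}

Put $w_t(x):=(r-t)_++(r-t)_+^2/r$ and $w_t(0):=0$, and let $\|a\|_{C^2}$ be the $C^2$ norm on $S$.

\begin{lemma}\label{lem:convex}
There is $c_n\ge1$ such that $u_{t,a}+c\,w_t$ is convex and $3c$-Lipschitz for all $t\ge0$, $a\in\HH$ and $c\ge c_n\|a\|_{C^2}$. In particular, $w_t$ is convex.
\end{lemma}
\begin{proof}
Let $r>t$ and $y=sv+z$ with $z\perp v$. Here $u_{t,a}=a-t\tilde a$, where $\tilde a=a/r$ is $0$-homogeneous. We have $D^2a(v)v=0$ and $\langle D^2\tilde a(v)v,v\rangle=0$. By homogeneity,
\[
|\langle D^2u_{t,a}\,y,y\rangle|\le C\|a\|_{C^2}\Big(\frac{|z|^2}r+\frac{t(|z|^2+|s||z|)}{r^2}\Big)\le C'\|a\|_{C^2}\Big(\frac{|z|^2}{r}+\frac{t^2s^2}{r^3}\Big).
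\]
On the other hand, $w_t=2r-3t+t^2/r$, so
\[
\langle D^2w_t\,y,y\rangle=\Big(2-\frac{t^2}{r^2}\Big)\frac{|z|^2}r+\frac{2t^2s^2}{r^3}\ge\frac{|z|^2}r+\frac{t^2s^2}{r^3}.
\]
For large $c_n$, the function $F=u_{t,a}+cw_t$ thus has a positive semi-definite Hessian outside $B_t$. It is continuous and non-negative, and it vanishes on $B_t$. If a line meets $B_t$, then $F$ is convex on the two rays outside $B_t$ and is non-decreasing away from $B_t$ on each of them. So $F$ is convex on every line. The Lipschitz bound follows from $|\nabla w_t|\le2$ and $|\nabla u_{t,a}|\le C\|a\|_{C^1}$.
\end{proof}

Note that $u_{0,b}=b$. For $\mu\in\VConv_k(\R^n)$ we may therefore define
\[
\mu_t(a,b):=k\,\bar\mu(u_{t,a},b[k-1]).
\]
The curves $t\mapsto u_{t,a}+cw_t$ and $t\mapsto cw_t$ are continuous in $\Conv(\R^n,\R)$, so $\mu_t(a,b)$ is continuous in $t$. It vanishes for $t>R$ if $\mu$ is supported in $B_R$. By Lemma \ref{lem:convex},
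\begin{equation}\label{eq:bound}
|\mu_t(a,b)|\le C_n\|\mu\|\,\|a\|_{C^2}\|b\|_{C^2}^{k-1}\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:taylor}
For $f\in C^\infty(\R^n)$ define $a_t\in\HH$ by $a_t(v)=\partial_t^2f(tv)$ for $v\in S$. Then
\[
k\,\bar\mu(f,b[k-1])=\int_0^\infty\mu_t(a_t,b)\,dt\qquad\text{for all }b\in\HH.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be supported in $B_R$ and let $T>R$. By Taylor's formula along rays, $f$ agrees on $B_T$ with $\int_0^Tu_{t,a_t}dt$ up to an affine function. Take $c\ge c_n\max_{t\le T}\|a_t\|_{C^2}$. The Riemann sums of $\int_0^T(u_{t,a_t}+cw_t)dt$ and $\int_0^Tcw_t\,dt$ are convex and converge pointwise. The claim follows because $\bar\mu$ is additive and continuous in its first argument.
\end{proof}

\begin{corollary}\label{cor:criterion}
A continuous family $\phi$ satisfies \eqref{eq:profile}, provided that
\begin{equation}\label{eq:criterion}
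k\,\bar\mu(f,b[k-1])=\int_0^\infty\!\!\int_S\partial_r^2f(rv)\,\phi_r\{b\}(v)\,dv\,dr
\end{equation}
for all $b\in\HH$ and all smooth $f$ vanishing near the origin.
\end{corollary}
\begin{proof}
Take $f=\int\eta(t)u_{t,a}\,dt$ with $\eta\in C_c^\infty((0,\infty))$, so that $a_t=\eta(t)a$. By Lemma \ref{lem:taylor}, the two sides of \eqref{eq:profile} have the same integral against $\eta$. Both are continuous in $t$.
\end{proof}

\subsection{Existence and injectivity}

\begin{proposition}\label{prop:exist}
Every $\mu\in\VConv_k(\R^n)$ has a unique profile $\phi$. It is weakly continuous in $t$ and vanishes for large $t$, and $\phi_t$ is bounded by $C_n\|\mu\|$ as a distribution of order $2$. The map $\mu\mapsto\phi$ is linear and $\Or(n)$-equivariant, and $\phi_0=\delta\nu$ for the valuation $\nu(K)=\mu(h_K)$.
\end{proposition}
\begin{proof}
First let $\mu$ be given by $\Phi=\sum_i\eta_iP_i$ with $\eta_i\in C_c^\infty(\R^n)$ and $P_i\in M_k(\R^n)$. Let $\bar P_i$ be the polarization of $P_i$. For smooth $g$, the symmetric matrix of partial derivatives of $P_i$ at $D^2g$ is divergence free, by the Piola identity for cofactors. Two integrations by parts give, for smooth $f$ and $g$,
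\[
k\,\bar\mu(f,g[k-1])=\int f(x)\,Q(x)\big(D^2g(x)\big)\,dx,\qquad Q(x)(A):=k\sum_i\bar P_i\big(D^2\eta_i(x),A[k-1]\big).
\]
Here $Q\in C^\infty_c(\R^n,M_{k-1}(\R^n))$. By mollification the identity extends to $f=u_{t,a}$ with $t>0$ and $g=b\in\HH$, since $f$ vanishes near the only singular point of $b$. In polar coordinates it becomes \eqref{eq:profile} with
\[
\phi_t(v)=\int_t^\infty(r-t)\,r^{n-k}\,Q(rv)|_{\Sym(v^\perp)}\,dr.
\]
The case $t=0$ follows by continuity.

A general $\mu$ is a limit of such valuations $\mu^j$ by Theorem \ref{thm:known}, and $\mu^j_t(a,b)\to\mu_t(a,b)$. By Lemma \ref{lem:extract}, the densities $\phi^j_t$ converge weakly, and the limit satisfies \eqref{eq:profile}. The same lemma gives $\phi_t=\sum_i\mu_t(\cdot,b_i)\sigma_i$. This proves uniqueness and, with \eqref{eq:bound}, the stated properties in $t$ and the bound. Equivariance follows from $u_{t,a}\circ g=u_{t,a\circ g}$. Finally, $\nu\in\Val_k(\R^n)$, and \eqref{eq:profile} for $t=0$ is \eqref{eq:delta}.
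\end{proof}

\begin{proposition}\label{prop:inj}
If the profile of $\mu\in\VConv_k(\R^n)$ vanishes, then $\mu=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:taylor}, $\bar\mu(f,b[k-1])=0$ for smooth $f$ and $b\in\HH$. Polarizing in $b$ and approximating, we obtain $\bar\mu(f,h_{K_1},\dots,h_{K_{k-1}})=0$ for all convex $f$ and all convex bodies $K_i$.

Let $E$ be a $k$-dimensional subspace with orthogonal projection $\pi_E$. By Theorem \ref{thm:known}, there is $\kappa\in C_c(E)$ with $\mu(g\circ\pi_E)=\int_E\kappa\,d\MA(g)$ for $g\in\Conv(E,\R)$. Given $p\in E$, choose orthonormal coordinates on $E$ with $p=(t,0,\dots,0)$. For $\lambda_i\ge0$, the Monge--Amp\`ere measure of $\lambda_1|x_1-t|+\sum_{i\ge2}\lambda_i|x_i|$ is the point mass at $p$ with weight $2^k\lambda_1\cdots\lambda_k$. Hence
\[
2^k\kappa(p)=k!\,\bar\mu(|x_1-t|,|x_2|,\dots,|x_k|)=0.
\]
So $\mu$ vanishes on all functions that factor through a $k$-dimensional subspace.

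We conclude as in \cite{KnU}. We have $\bar\mu(e^{\langle y_1,\cdot\rangle},\dots,e^{\langle y_k,\cdot\rangle})=0$ for all $y_i\in\R^n$. The Laplace transform of the distribution in Theorem \ref{thm:known} is thus an entire function that vanishes at all real points. So this distribution is zero, and $\mu=0$.
\end{proof}

\section{Valuations with continuous profile}\label{sec:cont}

In this section, a \emph{family} is a family $\phi$ of densities that is continuous in $(t,v)$ and vanishes for large $t$.

\subsection{Estimates for $\Psi_\phi$}

For $v\in S$ and $A\in\Sym(\R^n)$ we introduce the blocks
\begin{equation}\label{eq:blocks}
s=\langle Av,v\rangle,\qquad y=\pi_vAv,\qquad B=\pi_vA|_{v^\perp}.
\end{equation}
Schur's determinant formula gives, for $P\in M_{k-1}(v^\perp)$ and $s\ne0$,
\begin{equation}\label{eq:schur}
\widehat P(A)=s\,P\big(B-s^{-1}y\otimes y\big).
\end{equation}
In particular, $\widehat P$ is well defined. If $A'v=0$, then \eqref{eq:schur} implies
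\begin{equation}\label{eq:radial}
\frac d{d\epsilon}\Big|_0\widehat P(A'+\epsilon A)=\langle Av,v\rangle\,P(A').
\end{equation}

\begin{lemma}\label{lem:dom}
Let $\Lambda(f):=\binom nk\MA(f[k],|\cdot|[n-k])$. For every family $\phi$ we have $|\Psi_\phi(f)|\le\|\phi\|_\infty\Lambda(f)$ on $\R^n\setminus\{0\}$. If $f$ is $L$-Lipschitz on an open set $U$, then $\Lambda(f)(U)\le\vol(B_2)L^k$.
\end{lemma}
\begin{proof}
Let $A\ge0$ with $s>0$. Then $B-s^{-1}y\otimes y\ge0$, so $|\widehat P(A)|\le|P|\,s\,[B-s^{-1}y\otimes y]_{k-1}$. By \eqref{eq:schur}, the factor after $|P|$ is the sum of the principal $k\times k$ minors of $A$ that contain the index $v$. This sum is $\binom nk\det(A[k],\pi_v[n-k])$. By continuity, the resulting inequality holds for all $A\ge0$. Since the Hessian of $|\cdot|$ is $\pi_v/r$, the first claim holds for smooth $f$. It follows for all $f$ by weak* continuity.

For the second claim we may assume $L=1$. Then $\Lambda(f)\le\MA(f+|\cdot|)$, and the subgradients of $f+|\cdot|$ on $U$ lie in $B_2$.
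\end{proof}

Thus $\mu_\phi(f):=\int_{\R^n\setminus\{0\}}d\Psi_\phi(f)$ converges absolutely, and $\|\mu_\phi\|\le\vol(B_2)\|\phi\|_\infty$.

\begin{lemma}\label{lem:zero}
If $\phi$ is a family with $\phi_0=0$, then $\mu_\phi\in\VConv_k(\R^n)$ and its profile is $\phi$.
\end{lemma}
\begin{proof}
Suppose first that $\phi_t=0$ for small $t$. Then $\mu_\phi\in\VConv_k(\R^n)$ by Section \ref{sec:MA}. For smooth $f$ and $b\in\HH$, \eqref{eq:radial} gives
\[
k\,\bar\mu_\phi(f,b[k-1])=\int r^{k-n}\,\partial_r^2f(rv)\,r^{1-k}\phi_r\{b\}(v)\,dx.
\]
This is \eqref{eq:criterion}. A general $\phi$ with $\phi_0=0$ is a uniform limit of such families with a common bound on their supports. The corresponding valuations converge to $\mu_\phi$ in norm, and \eqref{eq:profile} passes to the limit by \eqref{eq:bound}.
\end{proof}

\subsection{Representation and construction}

\begin{proposition}\label{prop:rep}
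If $\mu\in\VConv_k(\R^n)$ has a continuous profile $\phi$, then \eqref{eq:rep} holds with $\nu(K)=\mu(h_K)$, and $\|\mu\|\le C_n\|\phi\|_\infty$.
\end{proposition}
\begin{proof}
Put $\mu^\epsilon(f):=\mu(\epsilon^{-1}f(\epsilon\,\cdot))$. Since $\epsilon^{-1}u_{t,a}(\epsilon x)=u_{t/\epsilon,a}(x)$, its profile is $\phi^\epsilon_t=\phi_{t/\epsilon}$. The profile of $\mu-\mu^\epsilon$ vanishes at $t=0$. By Lemma \ref{lem:zero} and Proposition \ref{prop:inj},
\[
\mu(f)-\mu^\epsilon(f)=\mu_\phi(f)-\mu_{\phi^\epsilon}(f).
\]
Let $\epsilon\to0$. The functions $\epsilon^{-1}(f(\epsilon\,\cdot)-f(0))$ converge pointwise to the support function of $\partial f(0)$, so $\mu^\epsilon(f)\to\nu(\partial f(0))$. If $\phi_t=0$ for $t\ge R$, then
\[
|\mu_{\phi^\epsilon}(f)|\le\|\phi\|_\infty\,\Lambda(f)(B_{\epsilon R}\setminus\{0\})\to0.
\]
This proves \eqref{eq:rep}. The estimate follows from Lemma \ref{lem:dom} and \eqref{eq:nubound}.
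\end{proof}

By \eqref{eq:rep}, such a $\mu$ is supported in $B_R$ if $\phi_t=0$ for $t\ge R$. The valuations supported in $B_R$ form a Banach space. Hence the continuous profiles that vanish for $t\ge R$ form a closed subspace with respect to $\|\cdot\|_\infty$.

\begin{proposition}\label{prop:constr}
Every family $\phi$ with $\phi_0=\delta\nu$ for some $\nu\in\Val_k(\R^n)$ is a profile.
\end{proposition}
\begin{proof}
Fix $\chi\in C_c([0,\infty))$ with $\chi(0)=1$. Let $\mathcal V$ be the set of continuous densities $\psi$ for which $(\chi(t)\psi)_t$ is a profile. It is a closed $\SO(n)$-invariant subspace of the continuous densities. By Lemma \ref{lem:zero}, applied to $\phi-\chi\phi_0$, it suffices to show that $\delta\nu\in\mathcal V$.

First let $\nu$ be a mixed volume as in \eqref{eq:deltaV}, and put
\[
\mu(f)=\int\chi(|x|)\,d\MA(f[k],h_{L_1},\dots,h_{L_{n-k}}).
\]
Let $f$ be smooth and zero near the origin, and let $b\in\HH$. All matrices in the mixed discriminant $\det(D^2f,D^2b[k-1],D^2h_{L_1},\dots,D^2h_{L_{n-k}})$ except the first annihilate $v$. So it equals $\frac1n\partial_r^2f$ times the mixed discriminant of the other matrices on $v^\perp$, and the latter is homogeneous of degree $1-n$ in $x$. Hence \eqref{eq:criterion} holds for the family $\chi\,\delta\nu$, and $\delta\nu\in\mathcal V$.

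In general, choose linear combinations $\nu_j$ of such mixed volumes that converge to $\nu$. For $\rho\in C^\infty(\SO(n))$ we have $\rho*\delta\nu_j\in\mathcal V$, so $\rho*\delta\nu\in\mathcal V$ by Lemma \ref{lem:smooth}. As $\delta\nu$ is continuous, it is a uniform limit of densities $\rho*\delta\nu$. Thus $\delta\nu\in\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only the third assertion is not contained in Propositions \ref{prop:exist}, \ref{prop:inj}, \ref{prop:rep} and \ref{prop:constr}.

Let $\mu$ be a smooth vector. By Proposition \ref{prop:exist}, the equivariant maps $\mu\mapsto\phi_t$ are bounded into a fixed Sobolev space $H^{-p}$ of densities, uniformly in $t$. So $X_1\cdots X_l\phi_t$ is bounded in $H^{-p}$, uniformly in $t$, for all $X_1,\dots,X_l\in\mathfrak{so}(n)$. The $X_i$ act by first order operators, and the underlying vector fields span every tangent space of $S$. Hence $\phi_t$ is uniformly bounded in every Sobolev space, and so in every $C^l$. Weak continuity and the Arzel\`a--Ascoli theorem give continuity of $t\mapsto\phi_t$ in every $C^l$.

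Conversely, if this continuity holds, then $g\mapsto g\phi$ is smooth with respect to $\|\cdot\|_\infty$. It takes values in a closed subspace of profiles, on which $\phi\mapsto\mu$ is linear and bounded. So $g\mapsto g\mu$ is smooth.
\end{proof}

\section{Characterization of equivariant valuations}\label{sec:class}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We apply Theorem \ref{thm:B} to the components with respect to a basis of $W$. Let $\mu$ be equivariant with profile $\phi$. Each $\phi_t$ is equivariant, so $\phi_t\in\A$ by Lemma \ref{lem:smooth}. Write $\phi_t=\sum_i\alpha_i(t)\psi_i$.

The components of the maps $\psi\mapsto\int_Sa\,\psi\{b\}dv$ separate the points of the finite dimensional space $\A$. Thus each $\alpha_i(t)$ is a fixed linear combination of components of finitely many $\mu_t(a,b)$. Consequently $\alpha_i\in C_c([0,\infty))$, and $\|\alpha_i\|_\infty\le C\|\mu\|$ by \eqref{eq:bound}. Since $K\mapsto\mu(h_K)$ is equivariant, $\phi_0\in\A_0$, which means $\alpha_i(0)=0$ for $i>d$. The profile is continuous, so \eqref{eq:rep} gives the stated formula and the reverse norm estimate.

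Conversely, given such $\alpha_i$, the family $\sum_i\alpha_i\psi_i$ is the profile of a valuation $\mu$, and $\mu$ is given by the stated formula. It is equivariant because its profile is equivariant and determines it. The $\alpha_i$ are unique because the profile is.
\end{proof}

\subsection{The number of functions}\label{sec:count}

The space $M_j(E)$ is the irreducible $\mathrm{GL}(E)$-module whose Young diagram has two columns of length $j$. Pieri's rule \cite{FH} gives
\[
\Lambda^jE\otimes\Lambda^jE\cong M_j(E)\oplus(\Lambda^{j-1}E\otimes\Lambda^{j+1}E)
\]
as $\Or(E)$-modules. Therefore
\begin{equation}\label{eq:N}
N=c_{k-1,k-1}-c_{k-2,k},\qquad c_{i,j}:=\dim\big(\Lambda^ie^\perp\otimes\Lambda^je^\perp\otimes W\big)^{G_e}.
\end{equation}
For $W=\R$, the number $c_{i,j}$ is the coefficient of $s^it^j$ in $\int_{G_e}\det(1+sg)\det(1+tg)\,dg$, with determinants taken on $e^\perp$. For $\Spin(9)$ these numbers are tabulated in \cite[Proposition 4.2]{BV}.

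\begin{corollary}
For $W=\R$ and $m\ge2$, the number $N$ in Theorem \ref{thm:A} is as follows.
\[
\begin{array}{l|l}
\U(m)&\min(k,2m+1-k)\\
\SU(m)&\min(k,2m+1-k),\text{ increased by $4$ if $k\in\{m,m+1\}$}\\
\mathrm G_2&1,1,2,4,2,1,1\quad\text{for }k=1,\dots,7\\
\Spin(7)&1,1,1,2,2,1,1,1\quad\text{for }k=1,\dots,8
\end{array}
\]
\end{corollary}
\begin{proof}
For the first two groups put $l=m-1$ and $i'=\min(i,2l+1-i)$, so that $e^\perp=\R\oplus\C^l$. By the Lefschetz decomposition, the complexification of $\Lambda^ie^\perp$ is the sum of the $\U(l)$-modules $P^{p,q}$ of primitive $(p,q)$-forms with $p+q\le i'$, each occurring once. These modules are irreducible and pairwise non-isomorphic. For $\U(m)$ we thus get $c_{i,j}=\binom{\min(i',j')+2}2$.

Comparing highest weights, two of these modules differ by a non-trivial power of the determinant only for the pairs $(P^{p,0},P^{0,l-p})$, $0\le p\le l$, with power $\pm1$, and the pair $(P^{l,0},P^{0,l})$ with power $\pm2$. So for $\SU(m)$ the number $c_{i,j}$ increases by $2(i'+j'-l+1)_+$, and by a further $2$ if $i'=j'=l$.

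For $\mathrm G_2$ the stabilizer is $\SU(3)$, and $\Lambda^1,\Lambda^2,\Lambda^3$ decompose as $3+\bar3$, $1+3+\bar3+8$ and $1+1+3+\bar3+6+\bar6$. For $\Spin(7)$ the stabilizer is $\mathrm G_2$, and they decompose as $7$, $7+14$ and $1+7+27$. In each case the claim follows from \eqref{eq:N} and $\Lambda^ie^\perp\cong\Lambda^{n-1-i}e^\perp$.
\end{proof}

The corresponding values of $d$ can be found in \cite{BF,Be09,Be11}. For example, $\Spin(7)$ has $d=1$ and $N=2$ in degree $5$. So there is a family of invariant valuations of this degree that vanishes on all support functions and is not rotation invariant.

\section{Optimality of the classification}\label{sec:opt}

\subsection{Groups that are not transitive}

\begin{proof}[Proof of Theorem \ref{thm:C}, part 1]
The transitive case was settled in the proof of Theorem \ref{thm:A}. If $G$ is not transitive, there is a $G$-invariant polynomial $p$ that is not constant on $S$. Let $c$ be a regular value of $p|_S$ in the interior of its range. The function $(p-c)_+^2$ is of class $C^{1,1}$, so for small $\epsilon>0$ the function $1+\epsilon(p-c)_+^2$ on $S$ is the support function of a $G$-invariant body $L$. With $\chi$ as in Proposition \ref{prop:constr}, the valuation
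\[
\mu(f)=\int\chi(|x|)\,d\MA(f[k],h_L,|\cdot|[n-k-1])
\]
is $G$-invariant, and $\mu(h_K)=V(K[k],L,B_1[n-k-1])$. Hence $\phi_0\{|\cdot|\}$ is a positive multiple of the first area measure of $L$, that is, of $\Delta_Sh_L+(n-1)h_L$. This function jumps across $\{p=c\}$, so $\phi_0$ is not continuous.
\end{proof}

\subsection{Absolute convergence}

A minor contains the index $v$ zero, one or two times among its rows and columns. Accordingly, we write $\Phi=\Phi_0+\Phi_1+\Phi_2$. In the notation \eqref{eq:blocks}, $\Phi_i(v)$ is the part of degree $i$ under $(s,y,B)\mapsto(\lambda^2s,\lambda y,B)$, so it is uniquely determined and continuous in $v$. The part $\Phi_0(v)$ depends only on $B$. The part $\Phi_1(v)$ is linear in $y$, of degree $k-1$ in $B$ and independent of $s$. Finally, $\Phi_2=\widehat\psi$ for a continuous density $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:C}, part 2]
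By Lemma \ref{lem:dom}, the part $\Phi_2$ always gives a convergent integral. We may thus assume $\Phi_2=0$ and $\Phi\ne0$, and we have to find a divergent integral. Let $\alpha(r)=1/\log\log(1/r)$ for small $r>0$. For $v_0\in S$ and positive definite $B_0\in\Sym(v_0^\perp)$, the function
\[
h(x)=\langle(B_0+v_0\otimes v_0)x,x\rangle^{1/2}
\]
is convex, belongs to $\HH$ and has $D^2h(v_0)=B_0$. Its Hessian at $v$ is positive definite on $v^\perp$.

If $\Phi_0\ne0$, choose $v_0,B_0$ with $\Phi_0(v_0)(B_0)\ne0$. For $f=h$, the integrand is $\alpha(r)r^{-n}\Phi_0(v)(D^2h(v))$, which is not integrable.

Otherwise $\Phi=\Phi_1$. Choose $v_0$, $B_0$ and $y_0\perp v_0$ with $\Phi_1(v_0)(y_0,B_0)\ne0$, and fix $0\ne\eta\in C_c^\infty((1,2))$. For $j\ge1$ put
\[
F_j(rv)=j^{-2}\,r\,\eta(2^jr)\sin(j\langle y_0,v\rangle).
\]
This function is supported in the shell $\Omega_j=\{2^{-j}<r<2^{1-j}\}$. In polar coordinates, the blocks of the Hessian of a function $F$ are $s=\partial_r^2F$, $y=\partial_r(r^{-1}\nabla_SF)$ and $B=r^{-2}\nabla_S^2F+r^{-1}\partial_rF\cdot\mathrm{Id}$. For $F_j$ this gives
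\[
s=O(2^jj^{-2}),\qquad y=2^jj^{-1}\eta'(2^jr)\cos(j\langle y_0,v\rangle)\,\pi_vy_0,\qquad B=O(2^j).
\]
Define $\rho$ by $\rho(0)=0$ and $\rho'(r)=1/\log(\mathrm e+1/r)$. Then $0<\rho'\le1$ and $\rho''>0$, and $\rho''$ is comparable to $2^jj^{-2}$ on $\Omega_j$. Set
\[
f=h+\epsilon_1\rho(r)+\epsilon_2\sum_{j\ge1}F_j,
\]
where first $\epsilon_1$ and then $\epsilon_2$ is chosen small. On $\Omega_j$, the blocks of $D^2f$ satisfy
\[
s\ge c\,\epsilon_12^jj^{-2},\qquad|y|\le C\epsilon_22^jj^{-1},\qquad rB=D^2h(v)+O(\epsilon_1),
\]
with constants independent of $j$. So $|y|^2$ is at most $s$ times the smallest eigenvalue of $B$, and $D^2f\ge0$ on $\R^n\setminus\{0\}$. Since $f$ is continuous and $n\ge2$, it is convex.

For small $\epsilon_1$, the number $|\Phi_1(v)(\pi_vy_0,rB)|$ is bounded away from zero for $v$ in a neighborhood $U$ of $v_0$, uniformly in $r$ and $j$. Only $F_j$ contributes to $y$ on $\Omega_j$. Therefore
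\[
\int_{\Omega_j}r^{k-n}|\Phi(v)(D^2f)|\,dx\ge\frac{c'}j\int_1^2|\eta'(t)|\,dt\int_U|\cos(j\langle y_0,v\rangle)|\,dv\ge\frac{c''}j
\]
for large $j$, where the last step uses $|\cos|\ge\cos^2$ and the Riemann--Lebesgue lemma. On $\Omega_j$, the function $\alpha$ is comparable to $1/\log j$. Since $\sum_j1/(j\log j)=\infty$, the integral diverges.
\end{proof}

\subsection{The operators $\Upsilon^m_{k,q}$}

We recall the definition from \cite{KnDec}. On $T^*\C^m$, with coordinates $z_l=x_l+iy_l$ and dual coordinates $\xi_l+i\eta_l$, put
\begin{align*}
\beta_1&=\sum x_ld\xi_l+y_ld\eta_l,&\beta_2&=\sum x_ld\eta_l-y_ld\xi_l,&\gamma_2&=\sum x_ldy_l-y_ldx_l,\\
\theta_0&=\sum dx_l\wedge dy_l,&\theta_1&=\sum dx_l\wedge d\eta_l-dy_l\wedge d\xi_l,&\theta_2&=\sum d\xi_l\wedge d\eta_l.
\end{align*}
Let $p=m-k+q\ge0$ and $j=k-2q\ge1$. For smooth $f$, the measure $\Upsilon^m_{k,q}(f)$ is a positive multiple of the pullback under $z\mapsto(z,df(z))$ of
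\[
\beta_1\wedge\beta_2\wedge\theta_0^p\theta_1^j\theta_2^{q-1}-\tfrac12\,\beta_1\wedge\gamma_2\wedge\theta_0^p\theta_1^{j-1}\theta_2^q.
\]

\begin{proof}[Proof of Corollary \ref{cor:D}]
We have $\Upsilon^m_{k,q}(f)=r^2\Phi(v)(D^2f)$ for a $\U(m)$-equivariant map $\Phi$. The functions $r^2\tilde\zeta(r)$ with $\tilde\zeta\in\tilde D^{2m-k+2}$ are exactly the functions $\alpha(r)r^{k-2m}$ in Theorem \ref{thm:C}. So we must decide when $\Phi_0$ and $\Phi_1$ vanish at $v=(1,0,\dots,0)$.

At this point $\beta_1=d\xi_1$, $\beta_2=d\eta_1$ and $\gamma_2=dy_1$. A monomial in the differentials pulls back to a minor. Its rows correspond to the factors $d\xi_l,d\eta_l$ that occur, and its columns to the factors $dx_l,dy_l$ that do not occur. Every term contains $d\xi_1$, so $\Phi_0=0$, and $\Phi_1$ comes from the terms containing $dx_1$. Their sum is
\[
d\xi_1\wedge d\eta_1\wedge dx_1\wedge dy_1\wedge\Big(p\,\theta_0^{p-1}\theta_1^j\theta_2^{q-1}+\tfrac{j-1}2\,\theta_0^p\theta_1^{j-2}\theta_2^q\Big).
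\]
It vanishes if $p=0$ and $j=1$, which is equivalent to $k=2m-1$.

Otherwise, evaluate it on the symmetric matrix that exchanges $z_1$ and $z_2$ and fixes the other coordinates. The first four factors give the volume form of $\C^2$. On the remaining $\C^{m-2}$, the forms $\theta_0,\theta_1,\theta_2$ become $\omega,2\omega,\omega$, where $\omega$ is the K\"ahler form. The value is $(m-2)!\,(2^jp+2^{j-3}(j-1))>0$, so $\Phi_1\ne0$.
\end{proof}

\section{Valuations on convex bodies in $\R^n\times\R$}\label{sec:bodies}

We call $\phi\in C([0,\pi],\A)$ \emph{admissible} if $\phi_0,\phi_\pi\in\A_0$. We put $\|Z\|=\sup_{K\subset B_1}|Z(K)|$ and denote derivatives with respect to $\theta$ by dots.

\subsection{Construction}

The measure $\Sigma_\phi(K)$ is obtained from Section \ref{sec:MA} in dimension $n+1$. Namely, we extend its coefficients $0$-homogeneously, apply the resulting operator to $h_K$, and integrate against a suitably normalized radial function supported away from the origin.

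\begin{lemma}\label{lem:Z}
For admissible $\phi$, the integral in \eqref{eq:Z} converges absolutely, $Z_\phi$ belongs to $(\Val_k(\R^n\times\R)\otimes W)^G$, and $\|Z_\phi\|\le C\|\phi\|_\infty$.
\end{lemma}
\begin{proof}
If $\phi$ is supported in a fixed compact subinterval of $(0,\pi)$, this follows from the construction of $\Sigma_\phi$. By a partition of unity and by reflection, it remains to treat $\phi$ supported in $[0,\pi/4]$.

Let $h_K$ be smooth, $f=h_K(\cdot,1)$ and $x=\tan\theta\,v$. Then $D^2f(x)$ is the restriction of the bilinear form $\cos\theta\,D^2h_K(u)$ to $\R^n$. Since $(v,0)=\cos\theta\,\tau+\sin\theta\,u$ and $D^2h_K(u)u=0$, we get
\[
\widehat P(D^2f(x))=\cos^{k+2}\theta\ \check P(D^2h_K(u)).
\]
Moreover, $dx=\cos^{-n-1}\theta\,du$. Hence $\Sigma_\phi(K)$ corresponds to $\Psi_{\phi^*}(f)$, where $\phi^*_{\tan\theta}=\phi_\theta/\cos\theta$. By continuity, this holds for all $K$. Since $\partial f(0)$ is a translate of $F(K,e_+)$, we obtain $Z_\phi(K)=\mu(h_K(\cdot,1))$, where $\mu$ is the valuation with profile $\phi^*$. Now apply Theorem \ref{thm:B}.
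\end{proof}

\subsection{Injectivity}

We regard $b\in\HH$ as a function on $\R^n\times\R$ that does not depend on the last coordinate. For a difference $g$ of support functions on $\R^n\times\R$, put
\[
\lambda_Z(g,b):=k\,\bar Z(g,b[k-1]).
\]

\begin{lemma}\label{lem:lambda}
If $\phi$ is admissible and $g$ is smooth on $S^n$, then
\begin{equation}\label{eq:lambda1}
\lambda_{Z_\phi}(g,b)=\int_0^\pi\!\!\int_S(\ddot g+g)\,\phi_\theta\{b\}\,dv\,d\theta.
\end{equation}
If $\phi$ is also of class $C^2$, then
\begin{equation}\label{eq:lambda2}
\lambda_{Z_\phi}(g,b)=\int_0^\pi\!\!\int_Sg\,(\ddot\phi+\phi)\{b\}\,dv\,d\theta+g(e_+)\int_S\dot\phi_0\{b\}\,dv-g(e_-)\int_S\dot\phi_\pi\{b\}\,dv.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $g=h_L$ and $b=h_K$ with $K\subset\R^n$. Then the left hand side is the coefficient of $s$ in $Z_\phi(K+sL)$. The faces $F(L,e_\pm)$ are points, so the first two terms in \eqref{eq:Z} do not depend on $s$. Away from the poles, $D^2b(u)=D^2b(v)/\sin\theta$ annihilates $\tau$, and $\langle D^2g\,\tau,\tau\rangle=\ddot g+g$. So \eqref{eq:lambda1} follows from \eqref{eq:radial} and $du=\sin^{n-1}\theta\,d\theta\,dv$.

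For \eqref{eq:lambda2}, integrate by parts. At $\theta=0$ and $\theta=\pi$, the function $\dot g$ is linear in $v$, and \eqref{eq:delta} vanishes for linear $a$. Hence the boundary terms containing $\dot g$ are zero.
\end{proof}

\begin{lemma}\label{lem:injZ}
If $Z\in\Val_k(\R^n\times\R)$ satisfies $\lambda_Z(g,b)=0$ for all smooth $g$ and all $b\in\HH$, then $Z=0$.
\end{lemma}
\begin{proof}
By continuity, $\bar Z(L,K[k-1])=0$ for all bodies $L\subset\R^n\times\R$ and $K\subset\R^n$. In particular, $Z$ vanishes on $\K(\R^n)$. Let $Y$ be a cone with base $K\subset\R^n$ and apex outside $\R^n$; the use of cones is borrowed from \cite{BHO}. A hyperplane parallel to $\R^n$ cuts $(1+s)Y$ into translates of $Y+sK$ and $sY$. So
\[
Z(Y+sK)=((1+s)^k-s^k)\,Z(Y).
\]
The coefficient of $s^{k-1}$ gives $Z(Y)=\bar Z(Y,K[k-1])=0$.

By the Klain--Schneider theorem \cite[Section 6.4]{Sch}, an element of $\Val_k$ is zero if it vanishes on all $(k+1)$-dimensional subspaces. Let $E\not\subset\R^n$ be such a subspace and let $w\in E$ be a unit normal of $E\cap\R^n$. By McMullen's theorem \cite{McM}, $Z|_E$ is the integral of a continuous function $\zeta$ against the surface area measure in $E$. We extend $\zeta$ $1$-homogeneously. As $Z$ vanishes on $E\cap\R^n$, we have $\zeta(w)+\zeta(-w)=0$. After subtracting a linear function, we may assume $\zeta(\pm w)=0$.

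Let $y_0,\dots,y_k\in E$ be linearly independent with $\sum y_i\in\R w$. By Minkowski's theorem, these vectors and $-\sum y_i$ are the area-weighted facet normals of a simplex. It has a facet parallel to $\R^n$, so $\sum\zeta(y_i)=0$. By continuity, this holds whenever $\sum y_i\in\R w$.

Taking two non-zero vectors shows that $\zeta$ is odd and invariant under translation by $\R w$. For $k=1$ this already makes $\zeta$ linear. For $k\ge2$, taking three vectors shows that $\zeta$ is additive. In both cases $Z|_E=0$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Suppose that $Z_\phi=0$. Using \eqref{eq:lambda1} with $g=\eta(\theta)a(v)$ and $\eta\in C_c^\infty((0,\pi))$, we see that $\ddot\phi+\phi=0$ in the sense of distributions. So $\phi_\theta=\cos\theta\,\psi+\sin\theta\,\psi'$ with $\psi=\phi_0\in\A_0$. For families of this form, \eqref{eq:lambda2} reads
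\[
\lambda_{Z_\phi}(g,b)=(g(e_+)+g(e_-))\int_S\psi'\{b\}\,dv.
\]
Together with Lemma \ref{lem:injZ}, this gives the description of the kernel. It remains to show that every equivariant $Z$ is of the form $Z_\phi$.

\emph{Step 1: a dense subspace.} Let $Z$ be the $G$-average of a $W$-valued linear combination of mixed volumes $V(\,\cdot\,[k],L_1,\dots,L_{n+1-k})$ with smooth support functions $h_{L_i}$. These valuations are dense by \cite{Al01}. The mixed area measures $S(K[k-1],L_1,\dots,L_{n+1-k};\cdot)$ have no mass at $e_\pm$, because the faces of $L_1$ are points. So, for every difference $g$ of support functions,
\begin{equation}\label{eq:q}
\lambda_Z(g,b)=\int_0^\pi\!\!\int_Sg\,q_\theta\{b\}\,dv\,d\theta,\qquad q_\theta(v):=\sin^{n-k}\theta\ \delta Z(u)|_{\Sym(v^\perp)}.
\end{equation}
Here $\delta Z$ is the smooth first variation of $Z$ on $S^n$, and $q\in C([0,\pi],\A)$. Put
\[
\phi_\theta=\int_0^\theta\sin(\theta-\vartheta)\,q_\vartheta\,d\vartheta,
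\]
so that $\ddot\phi+\phi=q$ and $\phi_0=\dot\phi_0=0$. Choosing $g=a\in\HH$ in \eqref{eq:q} shows that $\phi_\pi=\delta(Z|_{\R^n})$. Thus $\phi$ is admissible and $|\phi_\pi|\le C\|Z\|$. Choosing for $g$ the last coordinate shows that $\int_S\dot\phi_\pi\{b\}dv=0$. By \eqref{eq:lambda2} and Lemma \ref{lem:injZ}, $Z=Z_\phi$.

\emph{Step 2: an estimate.} We claim that $\tilde\phi_\theta:=\phi_\theta-\sin\theta\,\phi_{\pi/2}$ satisfies $\|\tilde\phi\|_\infty\le C\|Z\|$. Let $a\in\HH$ and $c=c_n\|a\|_{C^2}$. The function
\[
(x,t)\mapsto u_{t,a}(x)+c\,(w_t(x)+4t),\qquad t\ge0,
\]
is $1$-homogeneous and convex in $x$ for $t=1$, and hence jointly convex. It is non-decreasing in $t$, since $\partial_tw_t\ge-3$ and $|\partial_tu_{t,a}|\le c$. It therefore stays convex when we substitute $t=s_+\tan\theta$, where $s\in\R$ and $0<\theta<\pi/2$. The same applies with $0$ in place of $a$. It follows that
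\[
g(x,s):=\cos\theta\ u_{s_+\tan\theta,\,a}(x)
\]
is a difference of support functions of bodies in a ball whose radius $Cc$ does not depend on $\theta$.

At the point of $S^n$ with polar angle $\vartheta$ we have $g=\gamma(\vartheta)a(v)$. Here $\gamma(\vartheta)$ equals $0$ on $[0,\theta]$, $\sin(\vartheta-\theta)$ on $[\theta,\pi/2]$, and $\cos\theta\sin\vartheta$ on $[\pi/2,\pi]$. Integration by parts gives
\begin{align*}
\int_0^\pi\gamma(\vartheta)\,q_\vartheta\,d\vartheta&=\tilde\phi_\theta+\cos\theta\,\phi_\pi,&
\int_0^\pi\gamma(\pi-\vartheta)\,q_\vartheta\,d\vartheta&=\tilde\phi_{\pi-\theta}.
\end{align*}
We apply \eqref{eq:q} to $g(x,s)$ and $g(x,-s)$, for finitely many pairs $(a,b)$ that separate the points of $\A$. This bounds both right hand sides by $C\|Z\|$ and proves the claim.

\emph{Step 3: the general case.} Let $Z$ be the limit of valuations $Z^j$ as in Step 1. The map $Z^j\mapsto\tilde\phi^j$ is linear, so by Step 2 the families $\tilde\phi^j$ converge uniformly to an admissible family $\tilde\phi$. By Lemma \ref{lem:Z}, $Z^j-Z_{\tilde\phi^j}$ converges to $Z-Z_{\tilde\phi}$. These differences lie in the finite dimensional, hence closed, space $\{Z_{\sin\theta\,\psi}:\psi\in\A\}$. So $Z=Z_{\tilde\phi+\sin\theta\,\psi}$ for some $\psi\in\A$.
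\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al00} S. Alesker, \emph{On P. McMullen's conjecture on translation invariant valuations}, Adv. Math. 155 (2000), 239--263.
\bibitem{Al01} S. Alesker, \emph{Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture}, Geom. Funct. Anal. 11 (2001), 244--272.
\bibitem{Al19} S. Alesker, \emph{Valuations on convex functions and convex sets and Monge--Amp\`ere operators}, Adv. Geom. 19 (2019), 313--322.
\bibitem{Be09} A. Bernig, \emph{A Hadwiger-type theorem for the special unitary group}, Geom. Funct. Anal. 19 (2009), 356--372.
\bibitem{Be11} A. Bernig, \emph{Integral geometry under $G_2$ and $\Spin(7)$}, Israel J. Math. 184 (2011), 301--316.
\bibitem{Be12} A. Bernig, \emph{Invariant valuations on quaternionic vector spaces}, J. Inst. Math. Jussieu 11 (2012), 467--499.
\bibitem{BF} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. 173 (2011), 907--945.
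\bibitem{BV} A. Bernig and F. Voide, \emph{$\Spin(9)$-invariant valuations on the octonionic plane}, arXiv:1501.06526.
\bibitem{BHO} L. Brauner, G. C. Hofst\"atter and O. Ortega-Moreno, \emph{The Klain approach to zonal valuations}, arXiv:2410.18651.
\bibitem{CLM0} A. Colesanti, M. Ludwig and F. Mussnig, \emph{A homogeneous decomposition theorem for valuations on convex functions}, J. Funct. Anal. 279 (2020), 108573.
\bibitem{CLM1} A. Colesanti, M. Ludwig and F. Mussnig, \emph{The Hadwiger theorem on convex functions, I}, Geom. Funct. Anal. 34 (2024), 1839--1898.
\bibitem{CLM3} A. Colesanti, M. Ludwig and F. Mussnig, \emph{The Hadwiger theorem on convex functions, III: Steiner formulas and mixed Monge--Amp\`ere measures}, Calc. Var. Partial Differential Equations 61 (2022), 181.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory}, Springer, 1991.
\bibitem{KnS} J. Knoerr, \emph{The support of dually epi-translation invariant valuations on convex functions}, J. Funct. Anal. 281 (2021), 109059.
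\bibitem{KnSm} J. Knoerr, \emph{Smooth valuations on convex functions}, J. Differential Geom. 126 (2024), 801--835.
\bibitem{KnMA} J. Knoerr, \emph{Monge--Amp\`ere operators and valuations}, Calc. Var. Partial Differential Equations 63 (2024), 89.
\bibitem{KnSing} J. Knoerr, \emph{Singular valuations and the Hadwiger theorem on convex functions}, J. Geom. Anal. 35 (2025), 336.
\bibitem{KnU} J. Knoerr, \emph{Unitarily invariant valuations on convex functions}, arXiv:2112.14658.
\bibitem{KnDec} J. Knoerr, \emph{A geometric decomposition for unitarily invariant valuations on convex functions}, arXiv:2408.01352.
\bibitem{KnZ} J. Knoerr, \emph{Zonal valuations on convex bodies}, arXiv:2409.01897.
\bibitem{KnA} J. Knoerr, \emph{Translation invariant area measures on convex bodies}, arXiv:2605.30927.
\bibitem{KU} J. Knoerr and J. Ulivelli, \emph{From valuations on convex bodies to convex functions}, Math. Ann. 390 (2024), 5987--6011.
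\bibitem{KW} J. Kotrbat\'y and T. Wannerer, \emph{Integral geometry on the octonionic plane}, arXiv:2209.14979.
\bibitem{McM} P. McMullen, \emph{Continuous translation-invariant valuations on the space of compact convex sets}, Arch. Math. 34 (1980), 377--384.
\bibitem{MM} M. A. Mouamine and F. Mussnig, \emph{The vectorial Hadwiger theorem on convex functions}, arXiv:2504.04952.
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.
\bibitem{Wa} T. Wannerer, \emph{The module of unitarily invariant area measures}, J. Differential Geom. 96 (2014), 141--182.
\end{thebibliography}

\end{document}
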